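\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Hp}{H_{\mathrm p}}
\newcommand{\rp}{\rho_{\mathrm p}}
\newcommand{\vd}{v_{\mathrm d}}
\newcommand{\cL}{\mathcal L}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}

\begin{document}
\title{A short proof of drift and diffusion\\ in a tight-binding band}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.}
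Bruneau, De Bi\`evre and Pillet proved that a tight-binding electron in a static field, scattered by a
sequence of thermal two-level atoms, drifts and diffuses, and that its position obeys a central limit
theorem and a large deviation principle. We derive their theorem from a $2\times2$ matrix identity and
one weighted norm bound. We also determine exactly for which intervals their large deviation formula
is valid.

\section{Introduction}

A static field alone does not drive a current through a single tight-binding band: the electron
performs Bloch oscillations and goes nowhere. Transport requires scattering. Bruneau, De Bi\`evre and
Pillet \cite{BDP} exhibited this in a Hamiltonian model where the electron meets thermal two-level
atoms one after another. Their main theorem gives a central limit theorem (CLT), the asymptotics of the
first two moments, and a large deviation principle (LDP) for its position. The model is reviewed in
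\cite[Section~5.2]{BJM}.

The proof in \cite{BDP}, the only one we know of, has two stages. In the first, the one-atom
Hamiltonian is diagonalized and the joint evolution of particle and atom is computed. A partial trace
and a gauge invariance lemma then express the reduced dynamics through a classical random walk. In the
second, the Bloch oscillations are controlled separately for each assertion. The CLT uses a Duhamel
formula and L\'evy's theorem, and the moments use the explicit Heisenberg evolution of the position.
The LDP uses a two-sided bound on products of unbounded operators, obtained by analytic continuation,
and the G\"artner--Ellis theorem.

We shorten both stages. If the particle is shifted by one site when the atom is excited, the two
decouple exactly, and the random walk can be read off the four entries of the propagator. The position
is then distributed as this walk plus an independent remainder. A single inequality for the remainder,
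which comes from $\|\e^A\|\le\e^{\|A\|}$ in a weighted space, serves for all three assertions. Beyond
this we use only the CLT and Cram\'er's theorem for bounded i.i.d.\ variables, and Slutsky's lemma.

Several ingredients are borrowed. The random walk representation and the conjugation \eqref{eq:stark}
are in \cite{BDP}, and our shift is the diagonalizing unitary of that paper with its mixing angle set
to zero. Such controlled shifts are a standard tool for energy ladders in quantum thermodynamics
\cite{A,L}, where collisions with qubits are also known to produce a three-branch walk \cite{SPH}.
Weighted norms go back to Combes and Thomas \cite{CT}, and uniform localization of the Stark propagator
is well known (see e.g.\ \cite[Proposition~S.2]{SKK}). Our contribution is the shorter route, and every
fact about the model that it needs is proved below.

Sections~\ref{sec:model} and~\ref{sec:results} contain the model and the theorem. We treat one atom in
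Section~\ref{sec:one} and many atoms in Section~\ref{sec:many}, and finish the proof in
Section~\ref{sec:proof}. Section~\ref{sec:fcs} is a supplement on the counting statistics of
\cite{BDP}.

\section{Description of the model}\label{sec:model}

On $\ell^2(\Z)$, let $X|x\rangle=x|x\rangle$ and $T|x\rangle=|x+1\rangle$. In a field $F>0$ the
particle has Hamiltonian and propagator
$$
\Hp=2-T-T^*-FX,\qquad U_t=\e^{-\ii t\Hp}.
$$
Since $T^*XT=X+1$, we have
\begin{equation}\label{eq:cov}
T^*\Hp T=\Hp-F,\qquad U_tT=\e^{\ii tF}\,TU_t .
\end{equation}
Let $A=(T^*-T)/F$, a bounded skew-adjoint operator. In the Fourier representation $T=\e^{-\ii\xi}$,
$X=\ii\partial_\xi$ and $A=2\ii F^{-1}\sin\xi$, so that $\e^AX\e^{-A}=X+(T+T^*)/F$. Hence
\begin{equation}\label{eq:stark}
\Hp=\e^A(2-FX)\e^{-A},\qquad U_t=\e^{-2\ii t}\,\e^{A}\,\e^{\ii tFX}\,\e^{-A}.
\end{equation}

An atom has state space $\C^2$, with basis $|0\rangle,|1\rangle$, and Hamiltonian $Eb^*b$, where
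$b=|0\rangle\langle1|$ and $E\ge0$. Its Gibbs state at a finite inverse temperature $\beta$ is
$$
\rho_\beta=w_0|0\rangle\langle0|+w_1|1\rangle\langle1|,\qquad
w_k=\frac{\e^{-k\beta E}}{1+\e^{-\beta E}}.
$$
The particle and one atom evolve with the Hamiltonian
\begin{equation}\label{eq:H}
H=\Hp+Eb^*b+\lambda(Tb^*+T^*b)=
\begin{pmatrix}\Hp&\lambda T^*\\ \lambda T&\Hp+E\end{pmatrix},\qquad\lambda\in\R,
\end{equation}
where rows and columns are labelled by the atomic states $0,1$.

Fix $\tau>0$. The particle and $M$ atoms start in the state $\rp\otimes\rho_\beta^{\otimes M}$, where
$\rp$ is a density matrix on $\ell^2(\Z)$. During $[(n-1)\tau,n\tau[$ the particle and the $n$-th atom
evolve with $H$, and the other atoms evolve freely. When its turn comes, an atom is thus still in the
state $\rho_\beta$ and uncorrelated with everything else. The free motion of the other atoms drops out
of the partial trace. The state of the particle at time $n\tau$, for any $M\ge n$, is therefore
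$\cL^n(\rp)$, where
\begin{equation}\label{eq:L}
\cL(\rho)=\tr_{\C^2}\bigl(\e^{-\ii\tau H}(\rho\otimes\rho_\beta)\,\e^{\ii\tau H}\bigr).
\end{equation}
We study its position distribution $\mu_n(\{x\})=\langle x|\cL^n(\rp)|x\rangle$, and write
$\langle f(X)\rangle_n=\int f\,\dd\mu_n$.

\section{Results and discussion}\label{sec:results}

Set
$$
\omega_0=\sqrt{(E-F)^2+4\lambda^2},\qquad
p=\frac{4\lambda^2}{\omega_0^2}\sin^2\frac{\omega_0\tau}2,\qquad p_+=pw_0,\qquad p_-=pw_1 .
$$
Let $Y_1,Y_2,\dots$ be independent, with $\P(Y_i=\pm1)=p_\pm$ and $\P(Y_i=0)=1-p$, and let
$S_n=Y_1+\dots+Y_n$. The drift velocity and the diffusion constant are
\begin{equation}\label{eq:vD}
\vd=\frac{\E Y_1}{\tau}=\frac p\tau\tanh\frac{\beta E}2,\qquad
D=\frac{\mathrm{Var}\,Y_1}{2\tau}=\frac p{2\tau}\Bigl(1-p\tanh^2\frac{\beta E}2\Bigr).
\end{equation}
The rate function is $I(x)=\sup_{\eta\in\R}(\eta x-\Lambda(\eta))$, where
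$$
\Lambda(\eta)=\log\E\,\e^{\eta Y_1}
=\log\Bigl(1-p+p\,\frac{\cosh(\beta E/2+\eta)}{\cosh(\beta E/2)}\Bigr).
$$
In the notation of \cite{BDP}, $\Lambda(\eta)=\log\theta(-\eta/\beta E)$.

\begin{theorem}\label{thm:main}
Let $F>0$, $\lambda\ne0$ and $\omega_0\tau\notin2\pi\Z$, so that $0<p\le1$ and $D>0$.
\begin{enumerate}
\item For every initial state $\rp$ and every bounded continuous $f$,
$$
\lim_{n\to\infty}\int f\Bigl(\frac{x-\vd n\tau}{\sqrt{2Dn\tau}}\Bigr)\dd\mu_n(x)
=\int f(x)\,\e^{-x^2/2}\frac{\dd x}{\sqrt{2\pi}}.
$$
\item If $\tr(X^2\rp)<\infty$, then
$$
\lim_{n\to\infty}\frac{\langle X\rangle_n}{n\tau}=\vd,\qquad
\lim_{n\to\infty}\frac{\langle(X-\vd n\tau)^2\rangle_n}{n\tau}=2D.
$$
\item If $\tr(\e^{\gamma|X|}\rp)<\infty$ for all $\gamma>0$, then for every Borel set $B\subset\R$,
\begin{equation}\label{eq:ldp}
-\inf_{B^\circ}I\le\liminf_{n\to\infty}\frac1n\log\mu_n(nB)
\le\limsup_{n\to\infty}\frac1n\log\mu_n(nB)\le-\inf_{\overline B}I.
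\end{equation}
In particular,
\begin{equation}\label{eq:interval}
\lim_{n\to\infty}\frac1n\log\mu_n(nJ)=-\inf_JI
\end{equation}
for every interval $J$ such that $\overline J\cap[-1,1]$ is not a single point.
\end{enumerate}
\end{theorem}

This is the main theorem of \cite{BDP}, with one necessary correction. There, \eqref{eq:interval} is
stated for all intervals, while the proof yields \eqref{eq:ldp}. The intervals that we exclude are the
singletons in $[-1,1]$ and those that touch $[-1,1]$ from outside. For each of them
\eqref{eq:interval} is false in general, as Remark~\ref{rem:sharp} shows.

\section{Interaction with a single atom}\label{sec:one}

Each entry of the propagator is a multiple of a free evolution followed by a translation.

\begin{lemma}\label{lem:one}
For $j,k\in\{0,1\}$, the $(j,k)$ entry of $\e^{-\ii\tau H}$ is $a_{jk}T^{j-k}U_\tau$, where the numbers
$a_{jk}$ satisfy $|a_{01}|^2=|a_{10}|^2=p$ and $|a_{00}|^2=|a_{11}|^2=1-p$.
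\end{lemma}

\begin{proof}
Let $W=\mathrm{diag}(1,T)$. By \eqref{eq:cov} and \eqref{eq:H},
$$
W^*HW=\Hp\otimes1+1\otimes h,\qquad h=\begin{pmatrix}0&\lambda\\ \lambda&E-F\end{pmatrix}.
$$
Thus $\e^{-\ii\tau H}=W(U_\tau\otimes u)W^*$ with $u=\e^{-\ii\tau h}$. Its $(j,k)$ entry is
$$
u_{jk}T^jU_\tau T^{-k}=\e^{-\ii k\tau F}u_{jk}\,T^{j-k}U_\tau .
$$
The matrix $h_0=h-(E-F)/2$ has square $\omega_0^2/4$, so $u$ equals
$\cos(\omega_0\tau/2)-2\ii\omega_0^{-1}\sin(\omega_0\tau/2)\,h_0$ up to a phase. This gives
$|u_{01}|^2=|u_{10}|^2=p$, and unitarity gives the diagonal entries.
\end{proof}

\section{Repeated interaction dynamics}\label{sec:many}

Let $Z_n$ be a random variable, independent of the walk, distributed as the position at time $n\tau$
of a particle that meets no atom:
$$
\P(Z_n=x)=\langle x|U_{n\tau}\,\rp\,U_{n\tau}^*|x\rangle .
$$
In particular $\E f(Z_0)=\tr(f(X)\rp)$ for $f\ge0$.

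\begin{proposition}\label{prop:sum}
The measure $\mu_n$ is the law of $S_n+Z_n$.
\end{proposition}

\begin{proof}
Since $\rho_\beta$ is diagonal, \eqref{eq:L} and Lemma~\ref{lem:one} give
$$
\cL(\rho)=\sum_{j,k}w_k|a_{jk}|^2\;T^{j-k}U_\tau\,\rho\,U_\tau^*T^{k-j}
=\E\bigl[T^{Y_1}U_\tau\,\rho\,U_\tau^*T^{-Y_1}\bigr].
$$
By \eqref{eq:cov}, conjugation by $T$ commutes with conjugation by $U_\tau$. Hence
\begin{equation}\label{eq:walk}
\cL^n(\rp)=\E\bigl[T^{S_n}U_{n\tau}\,\rp\,U_{n\tau}^*T^{-S_n}\bigr],
\end{equation}
and the diagonal entries are $\mu_n(\{x\})=\sum_s\P(S_n=s)\,\P(Z_n=x-s)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

It remains to see that $Z_n$ is negligible. We need only one estimate.

\begin{lemma}\label{lem:weight}
Let $f:\Z\to\R$ satisfy $\inf f>0$ and $f(x\pm1)\le cf(x)$ for all $x$. Then
$$
\sup_n\E f(Z_n)\le\e^{8\sqrt c/F}\,\E f(Z_0).
$$
\end{lemma}

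\begin{proof}
Consider the Hilbert space with norm $\|\psi\|_f^2=\sum_xf(x)|\psi(x)|^2$. It embeds continuously in
$\ell^2(\Z)$, so a series that converges in it has the same sum in $\ell^2(\Z)$. On this space $T$ and
$T^*$ have norm at most $\sqrt c$, so $\e^{\pm A}$ have norm at most $\e^{2\sqrt c/F}$, while
$\e^{\ii tFX}$ is an isometry. By \eqref{eq:stark},
$$
\|U_t\psi\|_f^2\le\e^{8\sqrt c/F}\,\|\psi\|_f^2\qquad\text{for all }t .
$$
This is the claim for $\rp=|\psi\rangle\langle\psi|$. In general, sum over the spectral decomposition
of $\rp$.
\end{proof}

Each part of the theorem now corresponds to a choice of $f$.

\medskip
\noindent{\bf Part 1.} Take $f_r(x)=\min\{1,(1+|x|)/r\}$, with $r\ge1$ and $c=2$. Then
$$
\sup_n\P(|Z_n|\ge r)\le\sup_n\E f_r(Z_n)\le\e^{8\sqrt2/F}\,\E f_r(Z_0),
$$
which tends to $0$ as $r\to\infty$ by dominated convergence. So $Z_n/\sqrt n\to0$ in probability. By
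\eqref{eq:vD} and the classical CLT, $(S_n-\vd n\tau)/\sqrt{2Dn\tau}$ converges in law to a standard
Gaussian. By Slutsky's lemma, adding $Z_n/\sqrt{2Dn\tau}$ does not change the limit.

\medskip
\noindent{\bf Part 2.} Take $f(x)=(1+|x|)^2$, with $c=4$. Then $\E Z_n$ and $\E Z_n^2$ are bounded in
$n$. The claim follows because, by \eqref{eq:vD} and independence,
$$
\langle X\rangle_n=\vd n\tau+\E Z_n,\qquad
\langle(X-\vd n\tau)^2\rangle_n=2Dn\tau+\E Z_n^2 .
$$

\medskip
\noindent{\bf Part 3.} We first note that
$|\eta|+\log\min(p_+,p_-)\le\Lambda(\eta)\le|\eta|$, so $I$ is finite exactly on $[-1,1]$. Being convex
and lower semicontinuous, its restriction to $[-1,1]$ is continuous. Cram\'er's theorem
\cite[Theorem~2.2.3]{DZ} states that \eqref{eq:ldp} holds with the law of $S_n$ in place of $\mu_n$.
We transfer it to $S_n+Z_n$ by the usual exponential equivalence argument.

Take $f(x)=\e^{\gamma|x|}$, with $c=\e^\gamma$. For $\delta>0$, Markov's inequality gives
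$$
\varepsilon_n:=\P(|Z_n|>\delta n)\le C_\gamma\,\e^{-\gamma\delta n}\qquad\text{for every }\gamma>0,
$$
so $n^{-1}\log\varepsilon_n\to-\infty$. If $B_\delta$ is the closed $\delta$-neighborhood of $B$, then
$$
\mu_n(nB)\le\P(S_n/n\in B_\delta)+\varepsilon_n .
$$
The upper limit in \eqref{eq:ldp} is thus at most $-\inf_{B_\delta}I$. This tends to
$-\inf_{\overline B}I$ as $\delta\downarrow0$, because $I$ has compact level sets. If $x\in B^\circ$
and $\delta$ is so small that $[x-2\delta,x+2\delta]\subset B$, independence gives
$$
\mu_n(nB)\ge\P(|S_n/n-x|<\delta)\,(1-\varepsilon_n).
$$
The lower limit is thus at least $-I(x)$. This proves \eqref{eq:ldp}.

Finally, let $J$ be an interval and $K=\overline J\cap[-1,1]$. If $K$ is empty, both infima in
\eqref{eq:ldp} are infinite for $B=J$. If $K$ has positive length, its interior lies in $J^\circ$ and is
dense in $K$, so the two infima agree by continuity. In both cases \eqref{eq:interval} follows.\qed

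\begin{remark}\label{rem:sharp}
None of the excluded intervals can be allowed. Take $E=F$, $\tau F=2\pi$, $\lambda\tau=\pi/2$ and
$\rp=|y\rangle\langle y|$. Then $p=1$, and $U_\tau$ is a scalar by \eqref{eq:stark}. So $\mu_n$ is the
law of $y+S_n$, where $|S_n|\le n$ and $S_n\equiv n\pmod 2$.
\begin{itemize}
\item If $J=\{x\}\subset[-1,1]$, take $y=1$. Then $\mu_n(nJ)>0$ requires $n(x-1)$ to be an odd integer,
which cannot hold for both $n$ and $2n$. So $\mu_n(nJ)=0$ infinitely often, although $I(x)<\infty$.
\item If $\min J=1$, take $y=-1$. Then $\mu_n(nJ)=0$, although $\inf_JI<\infty$.
\item If $\inf J=1\notin J$, take $y=1$. Then $\mu_n(nJ)=p_+^n$ for large $n$, although
$\inf_JI=\infty$.
\end{itemize}
The case $\sup J=-1$ is symmetric.
\end{remark}

\section{Full counting statistics}\label{sec:fcs}

The two other theorems of \cite{BDP} concern the increment of an observable that is measured
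projectively at time $0$ and again at time $n\tau$. Lemma~\ref{lem:one} identifies the laws of these
increments too.

\begin{proposition}
\begin{enumerate}
\item If $\Hp$ and the total energy of the atoms are measured, their increments have the joint law of
$(-FS_n,ES_n)$.
\item If $X$ is measured, the law of its increment is the measure $\mu_n$ that corresponds to the
particle starting at the site $0$.
\end{enumerate}
\end{proposition}

\begin{proof}
1. By \eqref{eq:stark}, the vectors $\psi_m=\e^A|m\rangle$ form an eigenbasis of $\Hp$, with simple
eigenvalues $2-Fm$, and $T\psi_m=\psi_{m+1}$. Averaged over its outcomes, the first measurement leaves a
mixture of the vectors $\psi_m\otimes|k_1\dots k_M\rangle$, in which the $k_i$ are independent with law
$(w_0,w_1)$. Each such vector determines the outcome. By Lemma~\ref{lem:one} it evolves into a
superposition of the orthonormal vectors
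$$
\psi_{m+s}\otimes|j_1\dots j_n\,k_{n+1}\dots k_M\rangle,\qquad s=\sum_{i\le n}(j_i-k_i),
$$
with squared amplitudes $\prod_{i\le n}|a_{j_ik_i}|^2$. The two energies have changed by $-Fs$ and $Es$,
and the $j_i-k_i$ are independent copies of $Y_1$.

2. The outcome $y$ leaves the particle in the state $|y\rangle\langle y|$, and $\cL$ commutes with
translations by \eqref{eq:cov} and \eqref{eq:walk}.
\end{proof}

The two entropy increments of \cite{BDP} therefore coincide and have the law of $-\beta ES_n$, so their
limit theorems are the classical ones. The limit theorems for the position increment are a special case
of Theorem~\ref{thm:main}. The fluctuation symmetries $\P(S_n=-s)=\e^{-\beta Es}\,\P(S_n=s)$ and
$I(-x)=I(x)+\beta Ex$ both follow from $p_-=\e^{-\beta E}p_+$.

\end{document}
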